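\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Htot}{H_{\mathrm{tot}}}
\begin{document}

\title{Universal work fluctuations of a dragged Brownian particle\\ with inertia, memory and an anharmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Work fluctuations are studied for a massive Brownian particle, or a system of interacting particles, dragged at constant velocity by an anharmonic trap through a bath with general memory. We prove a bound, valid at all times, on the difference between the cumulant generating function of the work and that of a Gaussian variable which depends on neither the trap nor the mass. It yields the exact large deviation function and the asymptotic fluctuation theorem on the whole real axis, without any mixing assumption. For a memory kernel decaying as $t^{-a}$, $0<a<1$, and a trap growing as $|y|^{\nu}$, the Gaussian law holds for $\nu>2-a$ and fails for $\nu<2-a$. For uniformly convex traps and baths with an instantaneous friction component, we also prove the fluctuation theorem pointwise for the work density.
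\end{abstract}
\maketitle

\section{Introduction}

Fluctuation theorems compare the probabilities of positive and negative values of the work, heat or entropy production in a driven system \cite{ECM,GC,KLS}. A transient fluctuation theorem is an identity for systems started in equilibrium. An asymptotic fluctuation theorem concerns long times, and should hold for many initial states, the steady state among them. It is delicate when the phase space is unbounded, because terms depending only on the ends of a trajectory can then change the large deviations, as happens for the heat \cite{ZCheat}. The standard test case is a Brownian particle dragged through a fluid by a trap with constant velocity $v$ \cite{Wang,ZC}.

Taniguchi and Cohen \cite{TC} solved this model with inertia, for a harmonic trap and an instantaneous friction with coefficient $\alpha$. They found that the density $P_w(W,t)$ of the work done during a time $\tau$, in units of $k_BT=1/\beta$, approaches a Gaussian with mean $\alpha\beta v^2\tau$ and variance $2\alpha\beta v^2\tau$, in both the laboratory and the comoving frame. From this they concluded that
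\begin{equation}
\lim_{\tau\to\infty}\frac{P_w(W,t)}{P_w(-W,t)}=e^{W}
\label{FT}
\end{equation}
for any initial distribution. Their calculation rests on the linearity of the Langevin equation.

Explicit work distributions for baths with memory, including power-law memory, have likewise been obtained for linear equations \cite{MD,CK}. For anharmonic traps the work is not Gaussian, except approximately for slow driving \cite{SS04}. Baiesi \emph{et al.} \cite{BJMS} proved a transient theorem for symmetric traps in the overdamped case and showed numerically that it fails for asymmetric ones. Their discussion of long times takes the large deviation function of the work as given. Time-reversal relations are known for nonlinear equations with memory \cite{ZBCK,OO,SS07}, but they do not determine this function or control the boundary terms. Rigorous asymptotic theorems for Langevin systems cover special Markovian classes, such as anharmonic chains near the mean entropy production \cite{RT} and harmonic networks \cite{JPS}; see Ref.~\cite{CJPS} for a recent review. To our knowledge, neither the large deviation function of the work nor the asymptotic theorem has been established for a nonlinear trap in a bath with general memory.

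The aim of this paper is to obtain both. Our main result, Eq.~(\ref{main}), bounds the deviation of the cumulant generating function from an explicit parabola, for all times and all real arguments, in terms of static equilibrium averages. The trap may be asymmetric and have many wells. For an integrable memory kernel the bound is independent of time. For power-law memory it locates the growth exponent of the trap at which the Gaussian law breaks down. Under additional assumptions we recover the pointwise statement (\ref{FT}).

The proof combines a shift of the Gaussian noise, which generalizes the shift of the most probable path in Ref.~\cite{TC}, with the work identity of Bochkov and Kuzovlev \cite{BK,Jar} for a bath of oscillators \cite{FKM}. We turn this identity into a closed inequality for the moments of the driven particle. This inequality replaces the spectral gap on which Markovian proofs rely.

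Section~\ref{model} defines the model, and Sec.~\ref{work} derives the bound on the generating function. Section~\ref{asym} deduces the asymptotic fluctuation theorem for short and long memory. Section~\ref{slope} treats the work density at finite times, and Sec.~\ref{summary} contains a summary and remarks. The technical parts of the proofs are in the Appendices.

\section{Dragged Brownian Particle with Inertia and Memory}
\label{model}

For $s\ge0$ the position $x_s\in\mathbb R^n$ obeys
\begin{equation}
m\ddot x_s=-(\cK\dot x)_s-\nabla U(x_s-vs)+\zeta_s,\qquad
(\cK w)_s\equiv\alpha w_s+\int_0^s du\,K(s-u)w_u ,
\label{GLE}
\end{equation}
with $m>0$, $v\ne0$, $\alpha\ge0$ and a locally integrable memory kernel $K$. The components of $\zeta_s$ are independent centered Gaussian noises with covariance
\begin{equation}
\beta^{-1}\,[\,2\alpha\delta(s-u)+K(|s-u|)\,],
\label{cov}
\end{equation}
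which is assumed positive semidefinite. We define
\begin{equation}
\Gamma(s)\equiv\alpha+\int_0^s du\,K(u),\qquad
M(s)\equiv\int_0^s du\,\Gamma(u),\qquad
B(s)\equiv\alpha+\int_0^s du\,|K(u)| .
\end{equation}
The integrated noise $Z_s\equiv\int_0^sdu\,\zeta_u$ is continuous and has stationary increments, and each of its components has variance $2M(s)/\beta$. Equation (\ref{GLE}) is understood in integrated form. It has a unique solution (Appendix~\ref{appA}).

Throughout, the potential is assumed to satisfy
\begin{equation}
U\in C^2,\qquad U\ge0,\qquad |\nabla U|\le C(1+U),\qquad \lim_{|y|\to\infty}U(y)/|y|=\infty .
\label{Uass}
\end{equation}
Here and below $C$ and $c$ denote positive constants whose values may change from line to line. The vector $x$ may collect the coordinates of several particles, with $U$ the sum of the trap potential and of translation-invariant interactions. A nonlinear polymer pulled by one of its beads is an example. The model of Ref.~\cite{TC} is the case $n=1$, $K=0$, $U=\kappa y^2/2$.

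In the comoving frame we use $y_s\equiv x_s-vs$, $p_s\equiv m\dot y_s$ and $z_s\equiv(y_s,p_s)$. Equation (\ref{GLE}) becomes
\begin{equation}
m\ddot y_s=-(\cK\dot y)_s-\nabla U(y_s)+F_s+\zeta_s
\label{forced}
\end{equation}
with the spatially uniform force $F_s=-v\Gamma(s)$. We shall also need Eq.~(\ref{forced}) for other right-continuous deterministic forces on a time interval $[0,t]$. We write $\av{\cdots}_F$ for the corresponding average, and $V_F$ for $|F_0|$ plus the total variation of $F$ on $[0,t]$.

Let $H(z)\equiv p^2/(2m)+U(y)$, and let $\av{\cdots}_\eq$ be the average with the Gibbs density $\rho_\eq\propto e^{-\beta H}$. The trap will enter our main bound through the static function
\begin{equation}
\Psi(\theta)\equiv\ln\av{e^{\beta\theta|y|}}_\eq ,\qquad\theta\ge0,
\end{equation}
which is finite, nonnegative and increasing.

The initial point $z_0$ is independent of the noise. We consider two cases.
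\begin{enumerate}
\item[(A)] The point $z_0$ has a density $g\rho_\eq$, with $\|g\|_q\equiv\av{g^q}_\eq^{1/q}<\infty$ for some $q>1$. We put $r\equiv q/(q-1)$. Nothing more is assumed about the bath or the trap.
\item[(B)] The law of $z_0$ is arbitrary, except that $\av{e^{\epsilon H(z_0)}}<\infty$ for some $\epsilon>0$. In return we assume that $\alpha>0$, that $K$ is integrable and $K(|s|)$ is itself positive semidefinite, and that $U\in C^4$ with derivatives of orders two to four bounded by $Ce^{c|y|}$.
\end{enumerate}
Case (A) includes equilibrium at any temperature in either frame, bounded densities of compact support, and the steady state for $K=0$. Case (B) includes deterministic initial conditions.

\section{Work Distribution}
\label{work}

\subsection{Work to Drag the Particle and its Gaussian Part}

The dragging starts at time $0$, and the work is recorded during $[t_0,t]$, with $t_0\ge0$ and $\tau\equiv t-t_0$. Following Ref.~\cite{TC}, the dimensionless work is
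\begin{equation}
W\equiv-\beta\int_{t_0}^tds\;v\cdot[\nabla U(y_s)+(1-\vartheta)m\ddot y_s],
\label{W}
\end{equation}
where $\vartheta=1$ in the laboratory frame and $\vartheta=0$ in the comoving frame.

We eliminate $\nabla U$ by the equation of motion and use $\int_0^tds\,(\cK\dot y)_s=(\cK y)_t-\Gamma(t)y_0$. This gives the exact decomposition
\begin{eqnarray}
W&=&\mu+X+R,\qquad \mu\equiv\beta v^2[M(t)-M(t_0)],\qquad X\equiv-\beta v\cdot(Z_t-Z_{t_0}),\label{dec}\\
R&\equiv&\beta v\cdot\big\{\vartheta(p_t-p_{t_0})+(\cK y)_t-(\cK y)_{t_0}-[\Gamma(t)-\Gamma(t_0)]\,y_0\big\}.\label{R}
\end{eqnarray}
The variable $X$ is a centered Gaussian with variance
\begin{equation}
\sigma^2\equiv2\beta v^2M(\tau),
\end{equation}
and $\mu+X$ is the work done on a particle rigidly attached to the trap. The remainder obeys
\begin{equation}
|R|\le\beta|v|\Big[\vartheta|p^\parallel_t|+\vartheta|p^\parallel_{t_0}|+\int_{[0,t]}\omega(du)\,|y_u|\Big],
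\label{Rbound}
\end{equation}
where $p^\parallel$ is the component of $p$ along $v$, and $\omega$ is a deterministic positive measure of total mass at most $2B(t)$. We must show that $R$ stays small even on the rare trajectories which produce large deviations of $W$.

\subsection{Bound on the Generating Function}

Let $\mathcal E_w(\lambda,t)\equiv\av{e^{-\lambda W}}$ with real $\lambda$. Multiplying the probability by $e^{-\lambda X-\lambda^2\sigma^2/2}$ changes neither the law of $z_0$ nor the covariance of the noise. It gives $Z_s$ the mean
\[
-\lambda\av{Z_sX}=\lambda v\,[M(t)-M(t_0)-M(t-s)+M(|s-t_0|)] .
\]
Under the new probability, therefore, $y$ solves Eq.~(\ref{forced}) with
\begin{equation}
F_s=v\,[-\Gamma(s)+\lambda\Gamma(t-s)+\lambda\,\mathrm{sgn}(s-t_0)\Gamma(|s-t_0|)],\qquad V_F\le(1+5|\lambda|)\,|v|B(t).
\label{Flam}
\end{equation}
The three terms contribute at most $1$, $2|\lambda|$ and $3|\lambda|$ times $|v|B(t)$ to $V_F$. For $K=0$ and $s>t_0$ the force is $-(1-2\lambda)\alpha v$, which corresponds to the shift found in Ref.~\cite{TC}. Denoting the new average by $\av{\cdots}_\lambda$, we have for any function $\psi\ge0$
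\begin{equation}
\av{\psi(W)e^{-\lambda W}}=e^{-\lambda\mu+\lambda^2\sigma^2/2}\,\av{\psi(W)e^{-\lambda R}}_\lambda .
\label{tilt}
\end{equation}

The essential point is that a force of bounded variation cannot carry the particle far from equilibrium, however long it acts. \emph{If $z_0$ has the density $\rho_\eq$, then for all $s\le t$ and all continuous $\Phi\ge0$,}
\begin{equation}
\av{\Phi(z_s)}_F\le e^{\Psi(4V_F)/2}\,\av{\Phi^2}_\eq^{1/2}.
\label{key}
\end{equation}
The right-hand side does not involve the bath. This inequality is proved in Appendix~\ref{appA}.

We now estimate $R$. Take $\eta\ge|\lambda|$, put $k\equiv r\eta\beta|v|$, and first let $z_0$ have the density $\rho_\eq$. We apply to Eq.~(\ref{Rbound}) H\"older's inequality with exponents $(4,4,2)$, then Jensen's inequality for the integral over $\omega$, and finally Eq.~(\ref{key}):
\begin{eqnarray*}
\av{e^{r\eta|R|}}_\lambda&\le&\sup_{s\le t}\av{e^{4k\vartheta|p_s^\parallel|}}_\lambda^{1/2}\;\sup_{s\le t}\av{e^{4kB(t)|y_s|}}_\lambda^{1/2}\\
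&\le&e^{\Psi(4V_F)/2}\,\av{e^{8k\vartheta|p^\parallel|}}_\eq^{1/4}\,\av{e^{8kB(t)|y|}}_\eq^{1/4}.
\end{eqnarray*}
The momentum average is at most $2\exp(32k^2\vartheta^2m/\beta)$, and the position average equals $\exp\Psi(8r\eta|v|B(t))$. For the initial density $g\rho_\eq$, H\"older's inequality bounds $\av{e^{\eta|R|}}_\lambda$ by $\|g\|_q$ times the $r$th root of the expression above. Hence in case (A)
\begin{equation}
\ln\av{e^{\eta|R|}}_\lambda\le\Delta(\eta,t)\equiv\ln(2\|g\|_q)+8r\vartheta^2\beta mv^2\eta^2+\Psi\big(20r(1+\eta)|v|B(t)\big).
\label{Delta}
\end{equation}

In case (B), Appendix~\ref{appB} shows that for all $\theta$ and $V$ there is a constant $C$, independent of $t$, such that
\begin{equation}
\av{e^{\theta|z_s|}}_F\le C\qquad(s\le t,\ V_F\le V).
\label{keyB}
\end{equation}
Since $B(t)\le B(\infty)<\infty$, the same steps give $\ln\av{e^{\eta|R|}}_\lambda\le\Delta(\eta,t)$, where in this case $\Delta$ stands for a constant depending on $\eta$ but not on $t_0$ or $t$.

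The Schwarz inequality gives $\av{e^{-\lambda R}}_\lambda\av{e^{\lambda R}}_\lambda\ge1$, so that $|\ln\av{e^{-\lambda R}}_\lambda|\le\Delta(|\lambda|,t)$. Equation (\ref{tilt}) with $\psi=1$ now yields our main result. \emph{In both cases (A) and (B), in both frames, for all $0\le t_0<t$ and all real $\lambda$,}
\begin{equation}
\Big|\ln\mathcal E_w(\lambda,t)+\lambda\mu-\tfrac12\lambda^2\sigma^2\Big|\le\Delta(|\lambda|,t).
\label{main}
\end{equation}
For $t_0=0$ this says that $\ln\mathcal E_w$ lies within $\Delta$ of $-\lambda(1-\lambda)\beta v^2M(t)$. The trap, the interactions, the mass, the frame and the initial state affect only the error term.

\section{Asymptotic Fluctuation Theorem}
\label{asym}

Put $N\equiv\sigma^2/2=\beta v^2M(\tau)$, and let $\tau\to\infty$, with $t_0$ allowed to depend on $\tau$. Suppose that
\begin{equation}
N\to\infty,\qquad \mu/N\to G_\infty,\qquad \Delta(\eta,t)/N\to0\quad\mbox{for every }\eta .
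\label{cond}
\end{equation}
By Eq.~(\ref{main}), $N^{-1}\ln\mathcal E_w\to\lambda^2-G_\infty\lambda$ for all real $\lambda$. The G\"artner--Ellis theorem \cite{DZ} states that if such a limit is finite and differentiable on the whole real axis, then $W/N$ satisfies a large deviation principle with its Legendre transform as rate function. Thus, for every interval $J$ of positive length,
\begin{equation}
\lim_{\tau\to\infty}\frac1N\ln\mathrm{Prob}\Big(\frac WN\in J\Big)=-\inf_{w\in J}I(w),\qquad I(w)=\frac{(w-G_\infty)^2}{4}.
\label{LDP}
\end{equation}
In particular, for all real $w$,
\begin{equation}
\lim_{\epsilon\to0}\lim_{\tau\to\infty}\frac1N\ln\frac{\mathrm{Prob}(|W/N-w|<\epsilon)}{\mathrm{Prob}(|W/N+w|<\epsilon)}=G_\infty w .
\label{AFT}
\end{equation}
For $G_\infty=1$ this is the asymptotic fluctuation theorem. It remains to check the conditions (\ref{cond}).

\subsection{Integrable Memory}

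Let $K$ be integrable, with total friction $\gamma\equiv\Gamma(\infty)>0$. Then $\Delta$ is bounded in time, and both $\mu$ and $N$ equal $\beta\gamma v^2\tau+o(\tau)$, uniformly in $t_0$. \emph{Hence Eqs.~(\ref{LDP}) and (\ref{AFT}) hold with $G_\infty=1$, in both cases (A) and (B), for any dependence of $t_0$ on $\tau$.} The exponent is that of the Gaussian of Ref.~\cite{TC}, with $\alpha$ replaced by $\gamma$. No symmetry of $U$ is required, in contrast to the transient theorem \cite{BJMS}.

With memory, a steady state involves the whole past of the particle, and is reached by letting $t_0\to\infty$ at fixed $\tau$. Equation (\ref{main}) makes the laws of $W$ tight and every $e^{-\lambda W}$ uniformly integrable in this limit. Every limiting law therefore satisfies Eq.~(\ref{main}) with $\mu=\beta\gamma v^2\tau$, and hence Eqs.~(\ref{LDP}) and (\ref{AFT}). We need not know that the steady state is unique.

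\subsection{Power-Law Memory and the Critical Trap Exponent}

Now consider case (A) with a subdiffusive bath and a trap of exponent $\nu>1$:
\begin{equation}
K(s)\sim K_0s^{-a}\quad(s\to\infty),\qquad K_0>0,\quad 0<a<1,\qquad U(y)\ge c|y|^\nu-C .
\end{equation}
Let $t_0/\tau\to\xi\in[0,\infty)$. Then $M(s)\sim K_0s^{2-a}/[(1-a)(2-a)]$ and $B(t)=O(\tau^{1-a})$. Young's inequality $\theta|y|\le c|y|^\nu/2+C\theta^{\nu/(\nu-1)}$ gives $\Psi(\theta)\le C(1+\theta^{\nu/(\nu-1)})$. So $\Delta=O(\tau^{(1-a)\nu/(\nu-1)})$, while $N$ is of order $\tau^{2-a}$. The first exponent is smaller than the second exactly when
\begin{equation}
\nu>\nu^*\equiv2-a .
\end{equation}
\emph{For $\nu>\nu^*$, Eqs.~(\ref{LDP}) and (\ref{AFT}) hold with}
\begin{equation}
G_\infty=(1+\xi)^{2-a}-\xi^{2-a}.
\end{equation}
The usual fluctuation theorem is thus valid for $\xi=0$. If the waiting time $t_0$ is comparable to the observation time, the slope exceeds $1$ by an amount which is the same for all these traps.

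The value $\nu^*$ cannot be lowered. \emph{Let $1<\nu<\nu^*$, suppose also that $|\nabla U|\le C(1+|y|^{\nu-1})$, and take $t_0=0$ and $\vartheta=1$. Then $W/N\to0$ in probability}, as shown in Appendix~\ref{appD}. Equation (\ref{LDP}) would require $W/N\to1$, so it fails.

The threshold has a simple interpretation. To move with the trap, the particle needs a force of order $t^{1-a}$, which the trap supplies at a distance of order $t^{(1-a)/(\nu-1)}$. This lag is small compared with $|v|t$ only for $\nu>\nu^*$. Since $\nu^*<2$, the transition cannot be seen with a harmonic trap.

\section{Slope of $\ln[P_w(W,t)/P_w(-W,t)]$ for Finite Times}
\label{slope}

Equation (\ref{AFT}) resolves the work on the scale $N$, whereas Eq.~(\ref{FT}) concerns its density at a fixed value. To obtain the latter we take case (B) and assume uniform convexity in the dragging direction:
\begin{equation}
v\cdot\nabla^2U(y)\,v\ge\kappa v^2\quad\mbox{for all }y,\qquad\kappa>0 .
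\label{convex}
\end{equation}
Translation-invariant interactions drop out of this condition, so they need not be convex. In case (B) we have $\alpha\tau\le M(\tau)\le B(\infty)\tau$, so $\sigma^2$ is of order $\tau$.

\emph{For every $L>0$ there are constants $C$ and $\tau_1$ with the following property. For all $t_0\ge0$ and $\tau\ge\tau_1$ the work has a continuously differentiable density, and for $|W|\le L\tau$,}
\begin{equation}
\frac1C\le\sigma\,e^{(W-\mu)^2/(2\sigma^2)}P_w(W,t)\le C,\qquad
\Big|\frac{\partial\ln P_w(W,t)}{\partial W}-\frac{\mu-W}{\sigma^2}\Big|\le\frac C{\sqrt\tau}.
\label{local}
\end{equation}
So the density agrees with the Gaussian up to a bounded factor, even where both are exponentially small.

To prove this, let $Q_\lambda(W)$ be the density of $W$ under the weighted average $\av{e^{-\lambda R}\cdots}_\lambda$, and put $W_\lambda\equiv\mu-\lambda\sigma^2$. Appendix~\ref{appC} shows that $Q_\lambda$ exists and is continuously differentiable, and that for bounded $\lambda$ and large $\tau$
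\begin{equation}
\sup_WQ_\lambda\le C\tau^{-1/2},\qquad\sup_W|Q_\lambda'|\le C\tau^{-1},\qquad Q_\lambda(W_\lambda)\ge c\,\tau^{-1/2}.
\label{Q}
\end{equation}
By Eq.~(\ref{tilt}), $P_w(W,t)=e^{\lambda(W-\mu)+\lambda^2\sigma^2/2}Q_\lambda(W)$ for every $\lambda$, and so $\partial_W\ln P_w=\lambda+Q_\lambda'/Q_\lambda$. We evaluate both identities at $\lambda=(\mu-W)/\sigma^2$. This value is bounded for $|W|\le L\tau$ and makes $W_\lambda=W$, so Eq.~(\ref{local}) follows.

For the slope function of Ref.~\cite{TC}, Eq.~(\ref{local}) gives
\begin{equation}
G(W,t)\equiv\frac{\partial}{\partial W}\ln\frac{P_w(W,t)}{P_w(-W,t)}=\frac{M(t)-M(t_0)}{M(\tau)}+O(\tau^{-1/2}),
\label{G}
\end{equation}
uniformly in $t_0$ and in $|W|\le L\tau$. The first term equals $1$ if $t_0=0$ or $K=0$, and in general it tends to $1$ uniformly in $t_0$. Integrating Eq.~(\ref{G}) from $0$ to $W$ proves Eq.~(\ref{FT}), in both frames, for all the traps, baths and initial states of this section.

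\section{Summary and Remarks}
\label{summary}

We have shown that the Gaussian large deviations found by Taniguchi and Cohen do not depend on the linearity or the Markov property of their model. They hold for all traps satisfying Eq.~(\ref{Uass}) when the memory is integrable with $\gamma>0$, and for $\nu>2-a$ when it decays as $t^{-a}$. For uniformly convex traps in case (B), the pointwise fluctuation theorem holds as well. We close with four remarks.

1) Some restriction on the initial state is necessary, already in the model of Ref.~\cite{TC}. Take $t_0=0$ and $p_0=0$ in that model, and give $y_0$ a standard Cauchy distribution. By linearity and Eq.~(\ref{dec}), $W=W_0+c_ty_0$ with $c_t\to-\alpha\beta v$. Here $W_0$ is a Gaussian independent of $y_0$, with mean $\mu+O(1)$ and variance $O(t)$. In the convolution for fixed $W$, only $c_ty_0=-\mu[1+o(1)]$ contributes to leading order, so $P_w(W,t)\sim|c_t|/(\pi\mu^2)$. The ratio in Eq.~(\ref{FT}) then tends to $1$ rather than $e^W$. The words ``any initial distribution'' in Ref.~\cite{TC} must therefore be read with a condition on the tails, such as (A) or (B).

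2) The error in Eq.~(\ref{main}) does not in general tend to zero. For the harmonic trap started in the steady state, Ref.~\cite{TC} gives $G\simeq\tau/(\tau-\alpha/\kappa+\vartheta^2m/\alpha)$. Thus the quantity inside the absolute value in Eq.~(\ref{main}) tends to $\lambda^2\beta v^2(\vartheta^2m-\alpha^2/\kappa)$. The two terms correspond to the last two terms of Eq.~(\ref{Delta}), and in both formulas the mass drops out in the comoving frame. The oscillations found in Ref.~\cite{TC} above the critical mass are part of this bounded correction. In that model $G-1$ is of order $1/\tau$, so the error estimate in Eq.~(\ref{G}) is not optimal there.

3) The conditions on the trap cannot simply be dropped. If $\nabla U$ is bounded, the laboratory work satisfies $|W|\le C\tau$, and for integrable memory Eq.~(\ref{LDP}) fails at large $|w|$. If the trap has a flat bottom, paths which stay there do no laboratory work, so $W$ need not have a density. Section~\ref{slope} therefore needs some nondegeneracy, although Eq.~(\ref{convex}) may be stronger than necessary.

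4) We have not treated the borderline $\nu=\nu^*$. Nor do we claim that the bounded correction in Eq.~(\ref{main}) converges as $\tau\to\infty$, which is a question about mixing that our method avoids.

\appendix

\section{Moment Inequality for a Force of Bounded Variation}
\label{appA}

Here we prove Eq.~(\ref{key}), first for a bath of finitely many oscillators and then by approximation. The time $t$ is fixed, and $V\equiv V_F$.

\emph{Existence and continuity.} With $Z^F_s\equiv Z_s+\int_0^sdu\,F_u$, Eq.~(\ref{forced}) means $m\dot y_s=p_s$ and
\begin{equation}
p_s=p_0-\frac1m\int_0^sdu\,\Gamma(s-u)p_u-\int_0^sdu\,\nabla U(y_u)+Z^F_s .
\label{integ}
\end{equation}
Put $\tilde p\equiv p-Z^F$ and $E\equiv1+\tilde p^2/(2m)+U(y)$. By Eq.~(\ref{Uass}),
\[
\frac{dE_s}{ds}=-\frac{\tilde p_s\cdot(\cK p)_s}{m^2}+\frac{\nabla U(y_s)\cdot Z^F_s}{m}\le C\sup_{u\le s}E_u ,
\]
where $C$ depends on the bath and the force only through $B(t)$ and $\sup|Z^F|$. Gronwall's inequality confines $z_s$ to a bounded set, on which $\nabla U$ is Lipschitz. Hence Eq.~(\ref{integ}) has a unique solution for every continuous $Z^F$. A second use of Gronwall's inequality shows that the solution depends continuously, in the uniform norm, on $\Gamma\in L^1[0,t]$ and $Z^F\in C[0,t]$, as long as $B(t)$ stays bounded.

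\emph{Finite baths.} Let $\alpha=0$ and $K(s)=\sum_jc_j\cos\omega_js$, a finite sum with $c_j,\omega_j>0$. Consider
\begin{equation}
\Htot\equiv H(z)+\sum_j\Big[\frac{\omega_j^2\pi_j^2}{2c_j}+\frac{c_j}2(q_j-y)^2\Big],
\end{equation}
with oscillator coordinates $q_j$ and momenta $\pi_j$. Let the system start from the density proportional to $e^{-\beta\Htot}$ and evolve with the Hamiltonian $\Htot-F_s\cdot y$. Solving for the oscillators gives Eq.~(\ref{forced}) with
\[
\zeta_s=\sum_j\big\{c_j[q_j(0)-y_0]\cos\omega_js+\omega_j\pi_j(0)\sin\omega_js\big\}.
\]
This noise is Gaussian with covariance (\ref{cov}), and is independent of $z_0$, whose density is $\rho_\eq$ \cite{FKM}.

The energy change up to time $s$ is
\[
A_s\equiv\Htot(s)-\Htot(0)=\int_0^sdu\,F_u\cdot\dot y_u=F_s\cdot y_s-F_0\cdot y_0-\int_{(0,s]}y_u\cdot dF_u .
\]
Thus $|A_s|$ is at most the integral of $|y_u|$ against a deterministic measure of mass at most $2V$. Jensen's inequality gives
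\begin{equation}
\av{e^{\beta A_s}}_F\le\Xi\equiv\sup_{u\le t}\av{e^{2\beta V|y_u|}}_F .
\end{equation}
The number $\Xi$ is finite. Indeed, $d\Htot/ds\le V(2\Htot/m)^{1/2}$ implies $|y_u|\le|y_0|+C[1+\Htot(0)^{1/2}]$, and the right-hand side has all exponential moments because $U$ grows faster than linearly.

The flow preserves phase-space volume. Changing variables from the initial to the final point therefore gives the Bochkov--Kuzovlev identity $\av{\Phi^2(z_s)e^{-\beta A_s}}_F=\av{\Phi^2}_\eq$. By the Schwarz inequality,
\begin{equation}
\av{\Phi(z_s)}_F^2\le\av{\Phi^2(z_s)e^{-\beta A_s}}_F\,\av{e^{\beta A_s}}_F\le\av{\Phi^2}_\eq\,\Xi .
\label{CS}
\end{equation}
The choice $\Phi=e^{2\beta V|y|}$ closes this inequality. It gives $\Xi^2\le e^{\Psi(4V)}\Xi$, so $\Xi\le e^{\Psi(4V)}$. Substituting this back into Eq.~(\ref{CS}) proves Eq.~(\ref{key}) for finite baths.

\emph{General baths.} Convolve $2\alpha\delta(s)+K(|s|)$ with the triangle function $\epsilon^{-1}\max(1-|s|/\epsilon,0)$. The result is continuous, even and positive semidefinite. By Bochner's theorem it is the cosine transform of a finite positive measure, and so it can be approximated uniformly on $[0,t]$ by finite sums of the above form. Letting $\epsilon\to0$, we obtain a sequence of finite baths with $B^{(i)}(t)\le B(t+1)+1$ and $\Gamma^{(i)}(s)\to\Gamma(s)$ for $0<s\le t$. Consequently $\Gamma^{(i)}\to\Gamma$ in $L^1$, and $M^{(i)}\to M$ uniformly.

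The covariances of the Gaussian processes $Z^{(i)}$ therefore converge to that of $Z$. Their increments have variance at most $C|s-u|$, so Kolmogorov's criterion gives tightness, and $Z^{(i)}\to Z$ in law in $C[0,t]$. By the continuity shown above, $z^{(i)}_s\to z_s$ in law. The right-hand side of Eq.~(\ref{key}) does not depend on $i$, and Fatou's lemma completes the proof.

\section{Integration by Parts and General Initial Conditions}
\label{appB}

In this Appendix we assume case (B) and prove Eq.~(\ref{keyB}). The tool is an integration by parts of the Malliavin--Bismut type \cite{Bismut}, which we derive in the form needed here.

\emph{Shifts of the path.} In case (B) we can write $Z=(2\alpha/\beta)^{1/2}b+Z^c$, where $b$ is a standard Brownian motion and $Z^c$ is an independent continuous process. We argue at fixed $Z^c$ and average over it afterwards. Equation (\ref{integ}) then defines $b=b[y]$ for every $C^1$ path, and $y\mapsto(z_0,b[y])$ is a nonanticipating bijection. Let $\av{\cdots}_z$ denote $\av{\cdots}_F$ with $z_0=z$.

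For a smooth deterministic path $\chi$, put $z'\equiv(\chi_0,m\dot\chi_0)$ and $D\Phi(y)\equiv\partial_\epsilon\Phi(y+\epsilon\chi)|_{\epsilon=0}$. Define
\begin{equation}
h_s[y]\equiv\Big(\frac\beta{2\alpha}\Big)^{1/2}\big[m\ddot\chi_s+(\cK\dot\chi)_s+\nabla^2U(y_s)\chi_s\big],\qquad
S[y]\equiv\int_0^th_s[y]\cdot db_s[y].
\end{equation}
Since $h$ is continuous and of bounded variation, $S$ exists for every path as a Stieltjes integral, and it agrees with the It\^o integral. Moreover
\[
b_s[y+\epsilon\chi]=b_s[y]+\int_0^sdu\,k^\epsilon_u,\qquad k^\epsilon\equiv\int_0^\epsilon d\epsilon'\,h[y+\epsilon'\chi].
\]
We use Girsanov's theorem in the following form (Ref.~\cite{LS}, Chap.~7). If a nonanticipating drift is square integrable in time along every continuous path, then a process with this drift and unit Brownian noise has a law equivalent to Wiener measure, with the usual exponential density. The drift $-k^\epsilon$ has this property, so
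\begin{equation}
\av{\Phi(y)}_{z+\epsilon z'}=\av{\Phi(y+\epsilon\chi)\,\mathcal L_\epsilon}_z,\qquad
\mathcal L_\epsilon\equiv\exp\Big(-\int_0^tk^\epsilon\cdot db-\frac12\int_0^tds\,|k^\epsilon|^2\Big).
\label{Girs}
\end{equation}
Differentiation gives $\partial_\epsilon\mathcal L_\epsilon=-\mathcal L_\epsilon S[y+\epsilon\chi]$. If $\Phi$ is continuously differentiable along $\chi$, we therefore have, path by path,
\[
\Phi(y+\chi)\mathcal L_1-\Phi(y)=\int_0^1d\epsilon\,(D\Phi-\Phi S)(y+\epsilon\chi)\,\mathcal L_\epsilon .
\]
We average this identity using Eq.~(\ref{Girs}). If $z'=0$ and $\Phi$, $D\Phi$ and $\Phi S$ are integrable, Fubini's theorem gives
\begin{equation}
\av{D\Phi}_F=\av{\Phi S}_F .
\label{IBP}
\end{equation}
For any $z'$ and $\Phi\ge0$, with no integrability assumption, we get
\begin{equation}
\av\Phi_z\le\av\Phi_{z+z'}+\int_0^1d\epsilon\,\av{|D\Phi|+\Phi|S|}_{z+\epsilon z'} .
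\label{line}
\end{equation}

\emph{Proof of Eq.~(\ref{keyB}).} We may assume $t\ge1$, continuing $F$ as a constant if necessary. Take $\theta>0$ and $\Phi\equiv\exp[\theta(1+|z_s|^2)^{1/2}]$. For $|z'|\le1$, choose $\chi$ smooth, linear in $z'$, and zero after time $1$. Then $|D\Phi|\le C\Phi$. Also $\|\cK\dot\chi\|_{L^2}\le B(\infty)\|\dot\chi\|_{L^2}$, independently of $t$. With $|\nabla^2U|\le Ce^{c|y|}$, put
\[
J(z)\equiv\av{\Phi^2}_z+\int_0^1du\,\av{e^{2c|y_u|}}_z .
\]
The It\^o isometry gives $\av{S^2}_z\le CJ(z)$, and Eq.~(\ref{line}) becomes
\[
\av\Phi_z\le J(z+z')+C\int_0^1d\epsilon\,J(z+\epsilon z').
\]
We average over the ball $|z'|\le1$ in $\mathbb R^{2n}$, as in the proof of Morrey's inequality. By H\"older's inequality the average of $J(z+\epsilon z')$ is at most $C\epsilon^{-2n/j}\|J\|_j$, where $\|J\|_j$ is the $L^j$ norm on the unit ball around $z$. For $j>2n$ the integral over $\epsilon$ converges, so $\av\Phi_z\le C\|J\|_j$.

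By Jensen's inequality and Eq.~(\ref{key}), $\av{J^j}_\eq\le C$, uniformly in $s$, $t$ and $V_F\le V$. Since $|\nabla H|\le C(1+H)$, we have $H\le C_1[1+H(z)]$ on the unit ball around $z$, with $C_1$ independent of $j$. This bounds $\rho_\eq$ from below on the ball, and so
\begin{equation}
\av\Phi_z\le C\exp[\beta C_1H(z)/j].
\end{equation}
For large $j$ the right-hand side is integrable with respect to the initial law of case (B). This proves Eq.~(\ref{keyB}).

\section{Estimates for the Weighted Work Density}
\label{appC}

Here we prove Eq.~(\ref{Q}). Fix $\eta>0$, and let $|\lambda|\le\eta$ and $\tau\ge4$. We write $Y=O(\tau^j)$ if $\av{|Y|^k}_\lambda^{1/k}\le C_k\tau^j$ for every $k\ge1$, uniformly in $\lambda$, $t_0$ and $\tau$. Such orders multiply, by H\"older's inequality. By Eq.~(\ref{keyB}), the derivatives of $U$ of orders two to four, evaluated at $y_s$, are $O(1)$, and so is $Y_0\equiv e^{-\lambda R}$.

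\emph{Upper bounds.} Take $\chi_s=\varphi(s)v$, where $\varphi$ is smooth, $0\le\varphi\le1$, has support in $(t_0,t)$, and equals $1$ on $[t_0+1,t-1]$. Its first two derivatives can be bounded independently of $t_0$ and $t$. Regarding $W$ and $R$ as the path functionals (\ref{W}) and (\ref{R}), we find from Eq.~(\ref{convex})
\[
DW=-\beta\int_{t_0}^tds\,\varphi(s)\,v\cdot\nabla^2U(y_s)v\le-\beta\kappa v^2(\tau-2),\qquad DR=\beta v^2(\cK\varphi)_t .
\]
Thus $1/DW=O(\tau^{-1})$, while $D^2W$ and $D^3W$ are $O(\tau)$. Since $DR$ is a bounded constant, $DY_0$ and $D^2Y_0$ are $O(1)$. We also have $\int ds\,|h_s|^2=O(\tau)$, and the Burkholder--Davis--Gundy inequality gives
\[
S=O(\tau^{1/2}),\qquad DS=\int_{t_0}^tDh_s\cdot db_s+\int_{t_0}^tds\,|h_s|^2=O(\tau),
\]
where $Dh_s=(\beta/2\alpha)^{1/2}\nabla^3U(y_s)[\chi_s,\chi_s]$. Define
\begin{equation}
Y_{j+1}\equiv\frac{SY_j-DY_j}{DW}+\frac{Y_j\,D^2W}{(DW)^2},\qquad j=0,1 .
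\end{equation}
Counting orders, $Y_1=O(\tau^{-1/2})$ and $DY_1=O(1)$, the largest term in the latter being $Y_0\,DS/DW$. Hence $Y_2=O(\tau^{-1})$.

For a smooth $\psi$ of compact support, we apply Eq.~(\ref{IBP}) to $\Phi=\psi(W)Y_j/DW$. The integrability conditions follow from the estimates just made. The result is $\av{\psi'(W)Y_j}_\lambda=\av{\psi(W)Y_{j+1}}_\lambda$, and so
\begin{equation}
\av{\psi'(W)Y_0}_\lambda=\av{\psi(W)Y_1}_\lambda,\qquad\av{\psi''(W)Y_0}_\lambda=\av{\psi(W)Y_2}_\lambda .
\end{equation}
The first identity says that the distributional derivative of the law of $W$ weighted by $Y_0$ is a finite measure. The weighted law thus has a density $Q_\lambda$. Because $Y_0>0$, the unweighted law has a density too. The two identities then show that $Q_\lambda'$ and $Q_\lambda''$ are integrable functions, with $L^1$ norms at most $C\tau^{-1/2}$ and $C\tau^{-1}$. So $Q_\lambda$ is continuously differentiable, and the first two bounds in Eq.~(\ref{Q}) follow.

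\emph{Lower bound.} Under $\av{\cdots}_\lambda$ we have $W=W_\lambda+\sigma\mathcal N+R$ with a standard normal variable $\mathcal N$. For $0<\epsilon\le1$ the probability of $|\mathcal N|\le\epsilon/2$ is at least $\epsilon/3$. The exponential moment bound on $R$ shows that the probability of $|R|>A$ is at most $C_2e^{-2\eta A}$, with $C_2\ge1$. Choose $A$ so that this equals $\epsilon/6$.

Both $|\mathcal N|\le\epsilon/2$ and $|R|\le A$ then hold with probability at least $\epsilon/6$, and on this event $Y_0\ge e^{-\eta A}$. If $\epsilon\sigma\ge2A$, the event also implies $|W-W_\lambda|\le\epsilon\sigma$. Together with the bound on $Q'_\lambda$, this gives
\[
C_2^{-1/2}(\epsilon/6)^{3/2}\le\int_{|W-W_\lambda|\le\epsilon\sigma}dW\,Q_\lambda(W)\le2\epsilon\sigma Q_\lambda(W_\lambda)+C_3\epsilon^2 .
\]
Fix $\epsilon$ so small that $C_3\epsilon^2$ is at most half the left-hand side. Then $\sigma Q_\lambda(W_\lambda)\ge c$ for all $\tau$ large enough that $\epsilon\sigma\ge2A$. This is the last bound in Eq.~(\ref{Q}).

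\section{Work below the Critical Trap Exponent}
\label{appD}

Here $t_0=0$, $\vartheta=1$ and $1<\nu<2-a$. The assumptions on the trap imply $|\nabla U|\le C(1+U)^{1-1/\nu}$.

Start with a finite bath, as in Appendix~\ref{appA}, but in the laboratory frame, with potential $U(x-vs)$ and with the whole system initially in equilibrium. The work $W_s$ done up to time $s$ is $\beta$ times the change of the total energy. Since $|d\Htot/ds|\le C(1+\Htot)^{1-1/\nu}$, the quantity $e(s)\equiv1+\sup_{u\le s}\av{U(y_u)}$ is finite.

Moving the trap does not change the partition function. Conservation of phase-space volume therefore gives
\[
\av{e^{\beta U(y_s)/2-W_s}}=\av{e^{\beta U/2}}_\eq<\infty .
\]
By Jensen's inequality, $\beta\av{U(y_s)}/2\le\av{W_s}+C$. On the other hand, Eq.~(\ref{W}) gives $\av{|W_s|}\le Cs\,e(s)^{1-1/\nu}$. Hence $e(s)\le C+Cs\,e(s)^{1-1/\nu}$, and so $e(s)\le C(1+s^\nu)$, with $C$ independent of the bath.

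This bound passes to a general bath by the approximation of Appendix~\ref{appA} and Fatou's lemma. The force $-v\Gamma^{(i)}$ now varies with $i$, but its time integral converges uniformly, which is all that is needed. It follows that $\av{|W|}\le C(1+t^\nu)$. Since $N$ is of order $t^{2-a}$, we conclude that $W/N\to0$ in probability. Every initial law of case (A) is absolutely continuous with respect to the laboratory equilibrium, so the same conclusion holds for it.

\end{document}
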